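\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\p}{\partial}

\title{Horndeski Couplings in Four-Dimensional $\mathcal N=1$ Supergravity\\
from a Supersymmetric Disformal Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a variation of the off-shell fields of new minimal supergravity
that respects local supersymmetry and shifts the metric by
$h_{i\bar j}\,\p_{(\mu}A^i\p_{\nu)}\bar A^{\bar j}$. Applied once to the
supergravity action, it gives the known coupling of the scalar kinetic term to
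the Einstein tensor. Applied repeatedly, it gives Horndeski theories with
arbitrary polynomial functions $G_2(\phi,X)$ and $G_4(\phi,X)$, with
supersymmetry linearly realized. The auxiliary fields do not propagate, the
bosonic equations are of second order, and the linearized fermionic equations
are of first order. For shift-symmetric polynomial theories the list is
complete: such an extension with one chiral multiplet exists if and only if the
$G_3$ and $G_5$ terms are absent.
\end{abstract}

\section{Introduction}

A scalar can be coupled to gravity in many ways without raising the order of the
field equations. In four dimensions all of them are contained in Horndeski's
Lagrangian \cite{hor,dgsz,kyy},
\begin{align}
e^{-1}\cL={}&G_2-G_3\,\Box\phi+G_4R
+G_{4,X}\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]
+G_5\,G^{\mu\nu}\phi_{\mu\nu}\nonumber\\
&-\tfrac16G_{5,X}\big[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}
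+2\phi_\mu{}^\nu\phi_\nu{}^\rho\phi_\rho{}^\mu\big],
\label{horn}
\end{align}
where $\phi_\mu=\p_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$,
$X=-\frac12\phi_\mu\phi^\mu$, and the $G_i$ are functions of $\phi$ and $X$.

Only a small part of (\ref{horn}) has been supersymmetrized without new modes.
The function $G_2$ was treated in \cite{klo1,klo2}. Farakos, Germani, Kehagias and
Saridakis \cite{fgks} constructed the coupling
$G^{\mu\nu}\p_\mu A\,\p_\nu\bar A$ in new minimal supergravity, which corresponds
to $G_4$ linear in $X$. A potential was added to it in \cite{df}, and a decoupling
limit of it gave the rigid quartic Galileon \cite{fgk}. Other superspace extensions
of Galileons \cite{klo3,do} contain derivatives of the auxiliary field, or
higher-order equations for the second scalar of the multiplet. For the cubic
Galileon higher-order equations are unavoidable \cite{klo4}. Amplitude methods
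exclude cubic and quintic Galileons with Galileon symmetry for the whole complex
scalar, and give evidence for a quintic one with less symmetry, without imposing
second-order equations \cite{elv}.

Yamada and Yokoyama \cite{yy} obtained all of (\ref{horn}) with nonlinearly
realized supersymmetry. Their action divides by the auxiliary field of a nilpotent
multiplet and has no supersymmetric vacuum. They list $G_2$ and the coupling of
\cite{fgks} as the only ghost-free derivative interactions known in linearly
realized supergravity, and we know of no later addition. The purpose of this work
is to go beyond these two cases.

The new minimal multiplet has auxiliary fields $\cA_\mu$ and $B_{\mu\nu}$, and
$H^\mu$ denotes the dual field strength of the latter. By an \emph{extension} of
(\ref{horn}) we mean a local action for this multiplet and one chiral multiplet
$(A,\chi,F)$ of zero chiral weight, with three properties.
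\begin{itemize}
\item[(a)] It is invariant under the standard off-shell transformations. It is
polynomial in $F$, in the fermions and in the derivatives of all fields.
\item[(b)] In the bosonic sector the auxiliary field equations are solved by
$H^\mu=F=0$, together with a condition that fixes $\cA_\mu$ up to a gauge
transformation. The Lagrangian $\cL_0$ left at $H^\mu=F=0$ depends only on
$g_{\mu\nu}$, $A$ and $\bar A$, and all its equations are of second order.
\item[(c)] The truncation $A=\bar A=\phi/\sqrt2$ is consistent and gives
(\ref{horn}).
\end{itemize}
Let the $G_i$ be polynomials in $X$ with coefficients smooth in $\phi$, and let
$G_4=\frac12M_P^2$, $G_2=0$ and $G_{2,X}>0$ at $X=0$. We prove the following.
\begin{itemize}
\item[\bf I.] For \emph{any} such $G_2$ and $G_4$, the theory with
\begin{equation}
G_3=2G_{4,\phi}+\int_0^X G_{4,\phi}(\phi,x)\,\frac{dx}{x}\,,\qquad G_5=0
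\label{g3}
\end{equation}
has an extension. With one more vector multiplet, any positive real-analytic
potential can be added.
\item[\bf II.] In these extensions the fermionic equations, linearized about any
bosonic solution with $H^\mu=F=0$, are of first order.
\item[\bf III.] Suppose the $G_i$ do not depend on $\phi$. An extension in which
$\cL_0$ contains $A$ and $\bar A$ only through their derivatives exists if and
only if $G_3$ and $G_5$ are constants, in which case they drop out of the action.
\end{itemize}

The construction starts from a known bosonic fact. The disformal map
$g_{\mu\nu}\to g_{\mu\nu}+t\,\phi_\mu\phi_\nu$ \cite{bek} turns the Einstein
action into a Horndeski action, the DBI Galileon \cite{drt,htw,zg}. The Einstein
tensor coupling is its term of order $t$. We lift the generator of this map to
the complete off-shell multiplets, so that every order in $t$ becomes a separate
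supersymmetric invariant. The auxiliary fields are then removed by the mechanism
of \cite{fgks}.

\section{New Minimal $\mathcal N=1$ 4D Supergravity}

The gravitational multiplet is $(e_\mu{}^a,\psi_\mu,\cA_\mu,B_{\mu\nu})$
\cite{sw,fs}. The vector $\cA_\mu$ gauges the chiral symmetry, and
$\p_\mu(eH^\mu)=0$ identically. The spinor derivatives obey
\begin{equation}
\{\nabla_\alpha,\nabla_\beta\}=0\,,\qquad
\{\nabla_\alpha,\bn_\ad\}=-2i\nabla_{\alpha\ad}\,.
\end{equation}
We write $\langle f\rangle=\int d^4x\,d^4\theta\,E\,f$, and an arrow denotes the
bosonic part of an action. Further conventions are in Appendix~\ref{conv}.

We use the following standard description of the geometry \cite{os,ggrs,krt}. A
background of conformal supergravity is specified by saying which scalar
superfields are chiral. Equivalently, one gives the span of the vector fields
$\bar E_\ad$, which must be integrable and, with its conjugate, nondegenerate. In
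$U(1)$ superspace the super-Weyl freedom is then fixed by giving the density $E$.
The other constraints are conventional. They express the remaining frame fields
and all connections algebraically through these data and their derivatives, up to
local Lorentz and chiral transformations.

New minimal supergravity is the case in which the chiral torsion superfield
$\mathcal R$ vanishes. The general chiral scalar is $(\bn^2-8\mathcal R)\Sigma$,
and its integral is $-8\langle\mathcal R\Sigma\rangle$. So $\mathcal R=0$ is
equivalent to
\begin{equation}
\langle\Lambda\rangle=0\qquad\text{for all chiral $\Lambda$ of zero weight and
compact support}.
\label{vol}
\end{equation}
This is the local form of the vanishing supervolume of \cite{hst}. A new minimal
background is therefore a chiral structure together with a real density $E$ that
satisfies (\ref{vol}).

A real scalar superfield $f$ defines a vector multiplet with
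\begin{equation}
\cW_\alpha[f]=-\tfrac14\bn^2\nabla_\alpha f\,,\qquad
\sD[f]=-\tfrac12\nabla^\alpha\cW_\alpha[f]\,.
\end{equation}
The superfield $\sD[f]$ is real and linear, so $\langle\Lambda\,\sD[f]\rangle=0$.
Let $v_\mu[f]$ be the vector component and $v_{\mu\nu}[f]$ its field strength. The
Fayet--Iliopoulos term, the gauge kinetic term and the supergravity action are
\cite{sw,fs,fgks,df}
\begin{align}
\langle f\rangle&\to\int e\,\big(\tfrac12\sD[f]-H^\mu v_\mu[f]\big)\,,
\label{Dden}\\
\langle f\,\sD[f']\rangle&\to\int e\,\big(\tfrac12\sD[f]\,\sD[f']
-\tfrac14v_{\mu\nu}[f]\,v^{\mu\nu}[f']\big)\,,\label{gauge}\\
S_{\rm sg}&\to\int e\,\big(\tfrac12R+2\cA_\mu H^\mu-3H_\mu H^\mu\big)\,.
\label{sg}
\end{align}

All chiral multiplets $\Phi^i=(A^i,\chi^i,F^i)$ below have zero chiral weight.
For a real function $K(\Phi,\bar\Phi)$ the bosonic components are
\begin{equation}
\sD[K]=2K_{i\bar j}\big(F^i\bar F^{\bar j}-\p A^i\!\cdot\p\bar A^{\bar j}\big)\,,
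\qquad
v_\mu[K]=-i\big(K_i\,\p_\mu A^i-K_{\bar j}\,\p_\mu\bar A^{\bar j}\big)\,.
\label{comp}
\end{equation}
Since $\bn^2\nabla_\alpha\Phi^i=0$, the superfields $\cW_\alpha[K]$ and $\sD[K]$
depend on $K$ only through $K_{i\bar j}$ and its derivatives.

\section{Disformal Variation of the Multiplets}

\subsection{Definition}

Choose a real function $\cK(\Phi,\bar\Phi)$ and put $h_{i\bar j}=\cK_{i\bar j}$.
This matrix need not be positive or invertible. Define
\begin{equation}
Z_{\alpha\ad}=h_{i\bar j}\,\nabla_\alpha\Phi^i\,\bn_\ad\bar\Phi^{\bar j}\,,\qquad
P=-\tfrac1{16}Z^{\alpha\ad}[\nabla_\alpha,\bn_\ad]\,,\qquad
\Xi=-\tfrac i8Z^{\alpha\ad}\nabla_{\alpha\ad}\,.
\end{equation}
On scalars, $P$ is a real second-order operator and $\Xi$ is an imaginary vector
field. For chiral $Y$ the anticommutator gives $PY=\Xi Y$ and
$P\bar Y=-\Xi\bar Y$. We define the variation $\Delta=\Delta_h$ by
\begin{gather}
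\Delta\bar E_\ad=[\Xi,\bar E_\ad]\,,\qquad
\Delta E_\alpha=-[\Xi,E_\alpha]\,,\qquad
\Delta Y=PY\,,\qquad\Delta\bar Y=P\bar Y\,,\label{def1}\\
\int d^4x\,d^4\theta\,(\Delta E)\,f
=-\big\langle Pf+\tfrac12\,\sD[\cK]\,f\big\rangle\qquad\text{for all $f$}.
\label{def2}
\end{gather}
Only the spans of $\bar E_\ad$ and of $E_\alpha$ are meant in (\ref{def1}). The
rule for $Y$ applies to every chiral scalar, including the $\Phi^i$.

The varied fields again form a new minimal background with chiral matter. Indeed,
the $\bar E_\ad$ and the chiral superfields are moved along the same vector field
$\Xi$, so integrability and chirality are preserved. The variation $\Delta E$ is
real and, after integration by parts, local. Finally,
\begin{equation}
\Delta\langle\Lambda\rangle
=\big\langle P\Lambda-P\Lambda-\tfrac12\,\sD[\cK]\Lambda\big\rangle=0\,,
\end{equation}
so (\ref{vol}) is preserved.

The definition uses only covariant objects. Hence \emph{if $S$ is a local
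supersymmetric action, then $\Delta S$ is a local action invariant under the same
off-shell transformations.}

\subsection{Weights}\label{weights}

Much of the component form of $\Delta$ follows from dimensional analysis. Assign
the weights
\begin{equation}
\begin{array}{c|cccccccc}
 &A&\chi&F&e_\mu{}^a&\psi_\mu&\cA_\mu&H^\mu&\p_\mu\\ \hline
\text{weight}&-1&-\frac12&0&0&\frac12&1&1&1
\end{array}
\end{equation}
and give weight $r$ to the $r$-th derivative of $h_{i\bar j}$ with respect to the
scalars. Then $P$, $\Xi$ and $\sD[\cK]$ have weight zero. They contain
undifferentiated scalars only inside $h_{i\bar j}$.

The varied frames and connections follow from (\ref{def1}) and (\ref{def2}) by
solving the linearized conventional constraints, which are algebraic. So, up to
gauge transformations, the variation of a component field is a covariant
polynomial of the same weight as that field. It is linear in $h_{i\bar j}$ and its
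derivatives, and its only factors of negative weight are $\chi$ and $\bar\chi$.

With the fermions set to zero this has three consequences.
\begin{itemize}
\item[(i)] $\Delta A^i=0$.
\item[(ii)] $\Delta F^i$ is algebraic in $A$, $\p A$, $F$ and their conjugates. It
vanishes at $F=0$, because $F$ carries chiral weight.
\item[(iii)] $\Delta\cA_\mu$ is at most linear in $H^\mu$,
$\nabla_\mu\nabla_\nu A$, $\cD_\mu F$ and their conjugates. It contains $\cA_\mu$
only through $\cD_\mu F$ multiplied by $\bar F$, or through the conjugate term.
\end{itemize}

\subsection{Metric and Two-Form}

The variations of $g_{\mu\nu}$ and $H^\mu$ can be read off from the action of a
test chiral multiplet $Y=(y,\chi_Y,F_Y)$. By (\ref{Dden}) and (\ref{comp}),
\begin{equation}
\langle Y\bar Y\rangle\to\int e\,\Big[-g^{\mu\nu}\p_\mu y\,\p_\nu\bar y+|F_Y|^2
+iH^\mu(\bar y\,\p_\mu y-y\,\p_\mu\bar y)\Big].
\label{probe}
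\end{equation}
The Leibniz rule gives
$P(Y\bar Y)-\bar YPY-YP\bar Y=-\frac18Z^{\alpha\ad}\nabla_\alpha Y\,\bn_\ad\bar Y$.
Therefore
\begin{equation}
\Delta\langle Y\bar Y\rangle=
\tfrac18\big\langle h_{i\bar j}\,(\nabla\Phi^i\nabla Y)
(\bn\bar\Phi^{\bar j}\bn\bar Y)\big\rangle
-\tfrac12\big\langle Y\bar Y\,\sD[\cK]\big\rangle\,.
\label{dprobe}
\end{equation}

The first integrand is a product of four spinors. In its bosonic part each of them
absorbs one of the four derivatives of the superspace measure, so no curvature or
$H^\mu$ can appear, and the flat formula (\ref{flat}) applies. The second term is
given by (\ref{gauge}) and (\ref{comp}). At $F_Y=0$ the two terms are, respectively,
\begin{align}
&\int e\,h_{i\bar j}\Big[2(\p A^i\!\cdot\p y)(\p\bar A^{\bar j}\!\cdot\p\bar y)
-F^i\bar F^{\bar j}\,\p y\cdot\p\bar y\Big],\\
&\int e\,h_{i\bar j}\Big[\big(F^i\bar F^{\bar j}
-\p A^i\!\cdot\p\bar A^{\bar j}\big)\,\p y\cdot\p\bar y
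-(\p A^i\!\cdot\p y)(\p\bar A^{\bar j}\!\cdot\p\bar y)
+(\p A^i\!\cdot\p\bar y)(\p\bar A^{\bar j}\!\cdot\p y)\Big].
\end{align}
In the sum, both the $F\bar F$ terms and the part antisymmetric in $y,\bar y$
cancel. This is the reason for the coefficient $\frac12$ in (\ref{def2}). What
remains is
\begin{equation}
\int e\,\big(\gamma^{\mu\nu}-\tfrac12\gamma^\rho{}_\rho\,g^{\mu\nu}\big)
\p_\mu y\,\p_\nu\bar y\,,\qquad
\gamma_{\mu\nu}=h_{i\bar j}\big(\p_\mu A^i\p_\nu\bar A^{\bar j}
+\p_\nu A^i\p_\mu\bar A^{\bar j}\big)\,.
\end{equation}
This must equal the variation of (\ref{probe}) for arbitrary $y$. There
$\Delta y=0$, and $|F_Y|^2$ is stationary at $F_Y=0$. Comparing the terms with two
derivatives and with one derivative of $y$, we find in the bosonic sector
\begin{equation}
\boxed{\;\Delta g_{\mu\nu}=\gamma_{\mu\nu}\,,\qquad
\Delta(eH^\mu)=0\,,\qquad\Delta A^i=0\,.\;}
\label{main}
\end{equation}
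These formulas are exact for all values of the auxiliary fields.

\subsection{Gravitino}\label{gravitino}

Consider the part of $\Delta\psi_\mu$ linear in the fermions, at $F=0$. By weight
and chiral weight, the only term with a differentiated fermion has the form
\begin{equation}
h_{i\bar j}\,\p_\nu A^i\;\Gamma_\mu{}^{\nu\rho}\,\cD_\rho\bar\chi^{\bar j}\,,
\label{Gamma}
\end{equation}
with numerical matrices $\Gamma$. We can compute these in flat superspace with one
multiplet and $h=1$. There $\Delta$ is bilinear in $\Phi$ and $\bar\Phi$, so the
two may be treated as independent. Let $\p_a\Phi=u_a$ be constant, let $\bar\Phi$
be any antichiral superfield, and write $\cW_\alpha=\cW_\alpha[\Phi\bar\Phi]$. We
show that $\Delta$ then acts on the geometry as the superdiffeomorphism
\begin{equation}
\zeta=-\Xi+\bar\Phi\,u\cdot\p-\tfrac14\cW^\alpha D_\alpha\,.
\end{equation}

Put $L_\alpha=\bar\Phi D_\alpha\Phi$, so that
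\begin{equation}
\bar D_\ad L_\alpha=-Z_{\alpha\ad}-2i\bar\Phi\,u_{\alpha\ad}\,,\qquad
\bar D^2L_\alpha=-4\cW_\alpha\,.
\label{L}
\end{equation}
For chiral $Y$ these relations give
\begin{equation}
(\Xi-\zeta)Y=-\tfrac1{16}\bar D^2\big(L^\alpha D_\alpha Y\big)\,,\qquad
(-\Xi-\zeta)\bar Y=-\bar\Phi\,u\cdot\p\bar Y\,.
\end{equation}
The first expression is chiral and the second is antichiral. So $\Delta$ and
$\zeta$ change the chiral and antichiral structures in the same way.

For the density, use $P=-\Xi+\frac18Z^{\alpha\ad}\bar D_\ad D_\alpha$. Eliminating
$Z$ with (\ref{L}) and integrating by parts, we obtain
\begin{equation}
\big\langle\tfrac18Z^{\alpha\ad}\bar D_\ad D_\alpha f\big\rangle
=\big\langle\bar\Phi\,u\cdot\p f-\tfrac12\cW^\alpha D_\alpha f\big\rangle\,,\qquad
\big\langle\tfrac12\sD[\Phi\bar\Phi]f\big\rangle
=\big\langle\tfrac14\cW^\alpha D_\alpha f\big\rangle\,.
\end{equation}
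Hence $\langle Pf+\frac12\sD[\Phi\bar\Phi]f\rangle=\langle\zeta f\rangle$, and
(\ref{def2}) is the change of $E$ under $\zeta$, as claimed. As a check, the
bosonic part of $\zeta$ is the vector $\bar A\,u^\mu$, whose action on the metric
reproduces (\ref{main}).

In flat space a superdiffeomorphism shifts the gravitino by the gradient of its
spinor parameter. The term (\ref{Gamma}) is therefore that of a local
supersymmetry transformation with parameter $\epsilon_\alpha$ proportional to
$\cW_\alpha[\cK]|$. Let $\Delta'$ be $\Delta$ with this transformation subtracted.
Then $\Delta'S=\Delta S$ for every invariant $S$. Moreover, \emph{at $F=0$ and to
linear order in the fermions, $\Delta'\psi_\mu$ and $\Delta'\chi$ contain no
derivatives of fermions.} For $\chi$ this follows from its weight alone.

\section{Supersymmetric Actions}

We consider
\begin{equation}
S=M_P^2S_{\rm sg}+\langle K\rangle+\text{finitely many terms }\;
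\Delta_{h_1}\!\cdots\Delta_{h_n}S_{\rm sg}\;\text{ and }\;
\Delta_{h_1}\!\cdots\Delta_{h_n}\langle K'\rangle\,,
\label{class}
\end{equation}
with $n\ge1$ and arbitrary real coefficients. The number of chiral multiplets, the
functions $K'$ and the K\"ahler metrics $h_r$ are arbitrary, and $K_{i\bar j}>0$.
Each term is supersymmetric off shell.

\subsection{Bosonic Sector}\label{bos}

Start from (\ref{Dden}) and (\ref{sg}), and apply (\ref{main}) and (i)--(iii)
repeatedly. The bosonic Lagrangian takes the form
\begin{equation}
\cL=\cL_0(g,A,\bar A)+e\,\mathcal U+eH^\mu\big(2M_P^2\cA_\mu+J_\mu\big)\,.
\label{form}
\end{equation}
Here $\mathcal U$ is algebraic in $A$, $\p A$, $F$ and their conjugates, with
\begin{equation}
\mathcal U=\big(K_{i\bar j}+O(\p A\,\p\bar A)\big)F^i\bar F^{\bar j}
+O(F^2\bar F^2)\,.
\end{equation}
The vector $J_\mu$ has the properties listed in (iii). It contains second
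derivatives of the scalars and first derivatives of $F$. These are harmless
because they multiply $eH^\mu$, and by (\ref{main}) this factor survives every
application of $\Delta$.

The equation of $\cA_\mu$ is
\begin{equation}
\big(2M_P^2\,\delta^\mu_\nu+O(F\bar F)\big)H^\nu=0\,,
\end{equation}
with an algebraic matrix, so $H^\mu=0$ near $F=0$. The equation of $F$ then reduces
to $\p\mathcal U/\p\bar F=0$ and is solved by $F=0$. This solution is isolated
wherever the quadratic form in $\mathcal U$ is nondegenerate, in particular for
small $\p A$. The equation of $B_{\mu\nu}$ says that $2M_P^2\cA_\mu+J_\mu$ is
closed, which fixes $\cA_\mu$ up to a gauge transformation. The equations of the
metric and the scalars are then those of $\cL_0$.

The tensors $\gamma^{(r)}_{\mu\nu}$ built from the $h_r$ do not depend on the
metric, and the scalars are inert. So (\ref{main}) can be iterated in closed form.
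The two kinds of terms in (\ref{class}) contribute to $\cL_0$
\begin{equation}
\frac{\p^n}{\p t_1\cdots\p t_n}\,\tfrac12\sqrt{-\hat g}\,\hat R\,\Big|_{t=0}\,,
\qquad
-\frac{\p^n}{\p t_1\cdots\p t_n}\,\sqrt{-\hat g}\,\hat g^{\mu\nu}
K'_{i\bar j}\,\p_\mu A^i\p_\nu\bar A^{\bar j}\,\Big|_{t=0}\,,
\label{L0}
\end{equation}
where $\hat g_{\mu\nu}=g_{\mu\nu}+\sum_rt_r\gamma^{(r)}_{\mu\nu}$.

The second expression contains only first derivatives. For the first, use real
scalars and write $\hat g_{\mu\nu}=g_{\mu\nu}+m_{IJ}(\phi)\,\phi^I_\mu\phi^J_\nu$.
Third derivatives could enter the Riemann tensor of $\hat g$ only through
$\p_\rho\p_{[\mu}\hat g_{\nu]\lambda}-\p_\lambda\p_{[\mu}\hat g_{\nu]\rho}$. The
third-derivative part of the first term is
$m_{IJ}\,\phi^I_{[\nu}\p_{\mu]}\p_\rho\p_\lambda\phi^J$. It is symmetric in
$\rho,\lambda$ and therefore cancels against the second term. By the Bianchi
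identity, the Euler--Lagrange expressions for $g_{\mu\nu}$ and $\phi^I$ are
multiples of
\begin{equation}
\sqrt{-\hat g}\,\hat G^{\mu\nu}\,,\qquad
\sqrt{-\hat g}\,\hat G^{\mu\nu}\Big[\hat\nabla_\mu\big(m_{IJ}\phi^J_\nu\big)
-\tfrac12\p_Im_{JK}\,\phi^J_\mu\phi^K_\nu\Big]\,.
\end{equation}
Both are of second order for all $t_r$, and so are their Taylor coefficients. Thus
every action (\ref{class}) has properties (a) and (b), for any number of chiral
multiplets.

\subsection{Horndeski Couplings}

Now take one multiplet, with $A=(\phi+i\varphi)/\sqrt2$. Any smooth function
$h(\phi)$ arises from some $\cK(A+\bar A)$, and then
$\gamma_{\mu\nu}=h\,(\phi_\mu\phi_\nu+\varphi_\mu\varphi_\nu)$. For such functions
$\cL_0$ is even in $\varphi$, so $\varphi=0$ is a consistent truncation.

Let $\hat g_{\mu\nu}=g_{\mu\nu}+\eta(\phi)\,\phi_\mu\phi_\nu$ and
$G=\sqrt{1-2\eta X}$. The known transformation of the Einstein action
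(\cite{drt}; Appendix~B of \cite{zg}) is, up to a total derivative,
\begin{equation}
e^{-1}\sqrt{-\hat g}\,\hat R=GR
+G_{,X}\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]
-2G_{,\phi}\Box\phi+\frac{G_{,\phi}}{X}\,\phi^\mu\p_\mu X\,.
\label{dbi}
\end{equation}
With $I=\int_0^XG_{,\phi}\,dx/x$, the last term integrates by parts to
$-I\,\Box\phi+2XI_{,\phi}$. Hence (\ref{dbi}) is of the form (\ref{horn}) with
$G_4=G$, $G_3=2G_{,\phi}+I$ and $G_2=2XI_{,\phi}$. These relations are linear in
$G$, so they also hold for each Taylor coefficient. The kinetic term becomes
\begin{equation}
-\tfrac12\sqrt{-\hat g}\,\hat g^{\mu\nu}\phi_\mu\phi_\nu
=e\,X\,(1-2\eta X)^{-1/2}\,.
\end{equation}

Let $\Delta_1$ be the variation with $h=1$. By (\ref{L0}), the operator
$\Delta_h\Delta_1^{n-1}$ multiplies the $n$-th derivative at $\eta=0$ by $h$. These
derivatives are $-(2n-3)!!\,X^n$ for $G$, with $(-1)!!=1$, and $(2n-1)!!\,X^{n+1}$
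for the kinetic term. Choose functions $\alpha_n(\phi)$ and $\beta_n(\phi)$, with
$K_{A\bar A}=\beta_0>0$, and define
\begin{equation}
\boxed{\;S=M_P^2S_{\rm sg}+\langle K\rangle
-\sum_{n\ge1}\frac{2\,\Delta_{\alpha_n}\Delta_1^{n-1}S_{\rm sg}}{(2n-3)!!}
+\sum_{n\ge1}\frac{\Delta_{\beta_n}\Delta_1^{n-1}\langle\Phi\bar\Phi\rangle}
{(2n-1)!!}\;}
\label{action}
\end{equation}
with finite sums. Its truncation is (\ref{horn}) with $G_5=0$ and
\begin{gather}
G_4=\tfrac12M_P^2+\sum_{n\ge1}\alpha_nX^n\,,\qquad
G_3=\sum_{n\ge1}\Big(2+\frac1n\Big)\alpha_n'X^n\,,\nonumber\\
G_2=\beta_0X+\sum_{n\ge1}\Big(\beta_n+\frac2n\,\alpha_n''\Big)X^{n+1}\,.
\end{gather}
The $\alpha_n$ produce any $G_4$, the $\beta_n$ then produce any $G_2$, and $G_3$
is (\ref{g3}).

A potential is introduced as in \cite{df}. Add an abelian vector multiplet with
gauge kinetic function $f(\Phi)$ and Fayet--Iliopoulos constant $\xi$, and do not
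apply $\Delta$ to its action. This contributes $-2\xi v_\mu$ to $J_\mu$ and
contains neither $\cA_\mu$ nor, in the bosonic sector, $F$. So Section~\ref{bos} is
unchanged, and the potential is $V=\xi^2/(2\,\mathrm{Re}f)$. For positive
real-analytic $V(\phi)$, take $f(A)=\xi^2/(2V(\sqrt2A))$ near the real axis. Then
$\mathrm{Re}f$ is even in $\varphi$, and $\varphi=v_\mu=0$ is consistent. This
proves statement~I.

The lowest terms of (\ref{action}) are the known ones. A constant $\alpha_1$ gives
$2\alpha_1G^{\mu\nu}\p_\mu A\,\p_\nu\bar A$, the on-shell coupling of \cite{fgks}.
By (\ref{dprobe}), $\Delta_1\langle\Phi\bar\Phi\rangle$ has the bosonic part
$|(\p A)^2|^2-2|F|^2\,\p A\cdot\p\bar A+|F|^4$ of \cite{klo1,klo2}. The first new
term is $-2\alpha_2\Delta_1^2S_{\rm sg}$. It gives the covariant quartic Galileon
$G_4=\alpha_2X^2$ of \cite{dev}, at finite $M_P$ and with a free coefficient of
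either sign.

\subsection{Fermionic Sector}

Write an action as $S=S^{(0)}+S^{(2)}+\dots$ by its degree in the fermions. We
claim that for every term of (\ref{class}), at $H^\mu=F=0$, the part $S^{(2)}$ can
be written with at most one derivative acting on the fermions. This is true for
$S_{\rm sg}$, for $\langle K\rangle$ and for the vector multiplet action, which are
ordinary two-derivative actions. Suppose it is true for $S$. The quadratic part of
$\Delta S=\Delta'S$ has three contributions.

The first is the bosonic variation of the coefficients in $S^{(2)}$. By
(\ref{main}) and (ii) it preserves $H^\mu=F=0$, and it puts no derivative on the
fermions. The second is the linear variation of the fermions in $S^{(2)}$. By
Section~\ref{gravitino} it adds no derivative of a fermion either.

The third is the variation of $S^{(0)}$ under the fermion bilinears in $\Delta'$ of
the bosons. A bilinear has weight at least $-1$. The variations of $A$, $F$ and
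$e_\mu{}^a$ have weight at most zero, so they contain at most one derivative of a
fermion. The variation of $\cA_\mu$ multiplies $\delta S^{(0)}/\delta\cA_\mu$,
which vanishes at $H^\mu=0$ by (\ref{form}).

It remains to treat the bilinear in $\Delta'(eH^\mu)$, which has weight one and is
identically conserved. An identically conserved local current that vanishes with
the fermions equals $\p_\nu b^{\mu\nu}$ for a local antisymmetric $b^{\mu\nu}$
\cite{wald}. Here $b^{\mu\nu}$ can be taken to have weight zero. After one
integration by parts this contribution also has at most one derivative on the
fermions. This completes the induction and proves statement~II.

\subsection{Obstruction to the Odd Couplings}\label{odd}

For constant coefficients, (\ref{action}) gives every theory with $G_3=G_5=0$,
which is one half of statement~III. The other half rests on an identity obeyed by
any extension, however it is constructed.

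Invariance of the action is a polynomial identity. We may therefore complexify the
fields and treat $\epsilon$ and $\bar\epsilon$ as independent. Set
$\psi_\mu$, $\bar\psi_\mu$, $\bar\chi$, $\cA_\mu$, $H^\mu$, $F$, $\bar F$ and
$\bar\epsilon$ to zero, and take
\begin{equation}
ds^2=2\,ds_1d\tilde s_1+2\,ds_2d\tilde s_2+\varepsilon\,s_2^2\,ds_1^2\,,\qquad
\bar A=\bar A(s_1,\tilde s_2)\,,
\label{bps}
\end{equation}
with $A$ and $\chi$ arbitrary. The metric is Ricci-flat, and flat for
$\varepsilon=0$. The null two-form $ds_1\wedge d\tilde s_2$ is parallel. With a
suitable orientation it is the square of a parallel spinor $\epsilon$, and
$\epsilon\sigma^\mu\p_\mu\bar A=0$.

The only nonzero supersymmetry variation is then $\delta A=\sqrt2\,\epsilon\chi$.
Let $\cE_A$ be the Euler--Lagrange expression of $\cL_0$ with respect to $A$.
Invariance at first order in $\chi$ requires
\begin{equation}
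\cE_A=0\qquad\text{on (\ref{bps}), for arbitrary $A$}.
\label{ward}
\end{equation}
The same holds with $A$ and $\bar A$ exchanged.

In Appendix~\ref{proof} we show that (\ref{ward}) and second-order equations
together exclude every monomial $X^n$, $n\ge1$, in $G_3$ and in $G_5$. This proves
statement~III. The case $G_3=X$ is the result of \cite{klo4}.

\section{Conclusions}

The coupling of \cite{fgks} is the first member of an infinite family of
supergravity invariants with second-order bosonic equations. The family is
generated by the variation (\ref{def1}), (\ref{def2}), which acts on the metric
as a disformal transformation and leaves $eH^\mu$ fixed. It realizes arbitrary
polynomial $G_2$ and $G_4$ with unconstrained chiral matter, and it has a
supersymmetric Minkowski vacuum when no potential is added. In the
shift-symmetric polynomial class no other Horndeski coupling has an extension.

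Some limits of these results should be stated. We have shown the absence of
higher-order equations. The signs of the kinetic terms on a given background still
depend on the $G_i$, as in any Horndeski theory. The fermions were treated at
quadratic order, and branches with $F\neq0$ were not studied. Functions analytic at
$X=0$, such as the DBI Galileon $e^{t\Delta_1}S_{\rm sg}$, are obtained as formal
power series. Statement~III does not cover extra multiplets, degenerate
higher-order equations, or non-polynomial couplings such as the Gauss--Bonnet term.
The question raised in \cite{fgks}, whether the Einstein tensor coupling exists in
old minimal supergravity, is not addressed here.

\appendix

\section{Conventions}\label{conv}

The signature is $(-,+,+,+)$, $e=\sqrt{-g}$, and spinors follow \cite{wb}. Thus
$\{D_\alpha,\bar D_\ad\}=-2i\p_{\alpha\ad}$,
$x^{\alpha\ad}y_{\alpha\ad}=-2\,x\cdot y$ and
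$\theta\sigma^a\bar\theta\,\theta\sigma^b\bar\theta
=-\frac12\theta^2\bar\theta^2\eta^{ab}$. A chiral superfield is
$\Phi=A+\sqrt2\,\theta\chi+\theta^2F$, and a real superfield contains
$-\theta\sigma^a\bar\theta\,v_a$. With the fermions set to zero, and to second
order in the odd coordinates,
\begin{equation}
D^\alpha\Phi\,D_\alpha Y=4\big[\theta^2FF_Y
+i\theta\sigma^a\bar\theta\,(F\p_ay+F_Y\p_aA)-\bar\theta^2\,\p A\cdot\p y\big]\,.
\end{equation}
Multiplying by the conjugate gives
\begin{equation}
\tfrac1{16}\int d^4\theta\,(D\Phi\,DY)(\bar D\bar\Phi\,\bar D\bar Y)
=|F|^2|F_Y|^2+|\p A\cdot\p y|^2-\tfrac12\,|F\p y+F_Y\p A|^2\,.
\label{flat}
\end{equation}

\section{Absence of $G_3$ and $G_5$}\label{proof}

Let $\cL_0$ be a polynomial in the curvature and in covariant derivatives of
$\phi^I=(A,\bar A)$. Split it by its degrees $(p,q)$ in $(A,\bar A)$ and by the
weight of Section~\ref{weights}, the curvature having weight two. The second-order
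condition and (\ref{ward}) are linear, and they are unchanged by constant
rescalings of $A$, $\bar A$ and the metric. So each piece satisfies them separately.

The terms of (\ref{horn}) built from $G_2$, $G_3$, $G_4$ and $G_5$ have weights
0, 1, 2 and 3. The total number of derivatives is even, so at weights 1 and 3 the
degree $p+q$ is odd. By conjugation we may assume $p-q=2d+1$ with $d\ge0$. We put
\begin{equation}
u=\p A\,,\qquad\bar u=\p\bar A\,,\qquad a=u^2\,,\qquad b=u\cdot\bar u\,,\qquad
c=\bar u^2\,.
\end{equation}
On (\ref{bps}) with $\varepsilon=0$, both $\bar u$ and the Hessian of $\bar A$ lie
in the null plane $\Pi$ spanned by $ds_1$ and $d\tilde s_2$. In particular $c=0$.

None of the couplings to be excluded is a total derivative. For a radial function
in flat Euclidean space, $G_3=X^n$ and $G_5=X^n$ reduce to nonzero multiples of
$n\,r^2(\phi')^{2n+1}$ and $n(n-1)(\phi')^{2n+1}$. On a Ricci-flat metric, $G_5=X$
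integrates by parts to a nonzero multiple of
$R^{\mu\rho\nu\lambda}\phi_\mu\phi_\nu\phi_{\rho\lambda}$. It therefore suffices to
show that the weight-one pieces, the flat weight-three pieces, and the weight-three
vertex of a graviton with three scalars all vanish.

\subsection{Weight one}

Such a piece contains exactly one second derivative and no curvature. There are too
few vectors to form a term with the Levi-Civita tensor. Terms with $\Box\phi^I$ can
be integrated by parts, which leaves
\begin{equation}
M_I^{\mu\nu}\phi^I_{\mu\nu}\,,\qquad
M_I^{\mu\nu}=f_{IJK}(a,b,c)\,\phi^{J\mu}\phi^{K\nu}\,,\qquad f_{IJK}=f_{IKJ}\,.
\end{equation}
The third derivatives in the field equations cancel only if, for every vector $n$,
\begin{equation}
n\cdot\p_{\bar u}\,M_A(n,n)=n\cdot\p_u\,M_{\bar A}(n,n)\,.
\end{equation}
With $x=n\cdot u$ and $\bar x=n\cdot\bar u$, the two operators are
$n^2\p_{\bar x}+x\p_b+2\bar x\p_c$ and $n^2\p_x+2x\p_a+\bar x\p_b$. The terms with
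$n^2$ make $f_{IJK}$ totally symmetric. Write $f_j$ for the component with $j$
indices $\bar A$. The remaining terms give
\begin{equation}
f_{0,b}=2f_{1,a}\,,\qquad2f_{0,c}=4f_{2,a}-f_{1,b}\,,\qquad
4f_{1,c}=2f_{3,a}+f_{2,b}\,,\qquad2f_{2,c}=f_{3,b}\,.
\label{pde}
\end{equation}
By counting degrees, a monomial of $f_j$ that contains $c^r$ contains $a^{r+d+j-1}$.

Now impose (\ref{ward}) in flat space at a point where $b\neq0$. If both Hessians
are orthogonal to $u$ and $\bar u$, then
\begin{equation}
\cE_A=f_{AJK}\big(\Box\phi^J\,\Box\phi^K-\phi^J_{\mu\nu}\phi^{K\mu\nu}\big)\,.
\end{equation}
The plane orthogonal to $u$ and $\bar u$ has a null basis $\ell,\ell'$ with
$\ell\in\Pi$ and $\ell\cdot\ell'=1$. Take the Hessians of $A$ and $\bar A$ to be
$\lambda_1(\ell\ell'+\ell'\ell)+\lambda_2\,\ell'\ell'$ and $\lambda_3\,\ell\ell$.
Then $\cE_A=2f_0\lambda_1^2-2f_1\lambda_2\lambda_3$, so $f_0=f_1=0$ at $c=0$.

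Next take $\bar A$ linear. The Lagrangian is now
$f_2\,\bar u^\mu\bar u^\nu\p_\mu\p_\nu A$. The components of the Hessian orthogonal
to $u$ and $\bar u$ enter $\cE_A$ only through the term
$-2f_{2,a}\,\Box A\;\bar u^\mu\bar u^\nu\p_\mu\p_\nu A$. Hence $f_{2,a}=0$ at $c=0$.
There $f_2$ is proportional to $a^{d+1}$, so $f_2=0$ at $c=0$ as well.

Suppose that $f_0,f_1,f_2=O(c^{r+1})$ and $f_3=O(c^r)$, which we have shown for
$r=0$. The second equation of (\ref{pde}) gives $f_0=O(c^{r+2})$, and the first
then gives $f_{1,a}=O(c^{r+2})$. The $a$-derivative of the third gives
$f_{3,aa}=O(c^{r+1})$. The $c^r$ term of $f_3$ contains $a^{r+d+2}$, so it must
vanish. The last two equations now give $f_1,f_2=O(c^{r+2})$. By induction all the
$f_j$ vanish.

\subsection{Weight three}

We use a classical property of second-order variational equations \cite{ad}, in
momentum space. Let $\cV$ be a vertex for plane waves with momenta
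$k_0,\dots,k_r$ that sum to zero. The equation for the field on leg $j$ is obtained
by eliminating $k_j$. Second-order equations thus mean that, for any two legs,
$\cV$ is at most quadratic in $t$ under
\begin{equation}
k_i\to k_i+t\ell\,,\qquad k_j\to k_j-t\ell\,.
\label{shift}
\end{equation}

Suppose $\cV$ has degree $2r$, and eliminate $k_0$. Then $\cV$ is exactly quadratic
in each remaining momentum. Write it as $T(k_i,k_i;k_j,k_j)$, with $T$ multilinear
and symmetric in each pair. The $t^3$ term under (\ref{shift}) is
$2T(k_i,\ell;\ell,\ell)-2T(\ell,\ell;\ell,k_j)$. It vanishes for independent $k_i$
and $k_j$, so $T(k,\ell;\ell,\ell)=0$. This says that $\cV$ is invariant under
$k_i\to k_i+sk_j$, and hence under $SL(r)$. Therefore \emph{$\cV$ is a quadratic
form in $k_1\wedge\dots\wedge k_r$}. In particular it is symmetric under all
permutations of the $r+1$ momenta.

\paragraph{Five or more scalars.} Let $p+q=2n+5$ and work in flat space. The field
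equations have weight four and are of second order, so each term contains exactly
four Hessians. Expand about constant $u$ and $\bar u$. The five-leg vertex has
degree eight, and so equals
\begin{equation}
C_{I_0\dots I_4}(a,b,c)\,\det(k_1,k_2,k_3,k_4)^2\,,
\end{equation}
with $C$ totally symmetric. Up to normalization, $\cE_I$ is then $C_{IJKLM}$ times
the mixed determinant of the Hessians of $\phi^J,\phi^K,\phi^L,\phi^M$.

It follows that the six-leg vertex is a multiple of
$\sum_{i=1}^5(w_i\cdot k_i)\,d_i^2$. Here $d_i$ is the determinant of
$k_1,\dots,k_5$ with $k_i$ omitted, and $w_i$ is the derivative, with respect to
$\p\phi^{I_i}$, of the component of $C$ with $I_i$ omitted. Under (\ref{shift}) for
legs 1 and 2, the $t^3$ term is
\begin{equation}
(w_1-w_2)\cdot\ell\;\det(\ell,k_3,k_4,k_5)^2\,.
\end{equation}
So $w_1=w_2$, and $\p C_{IJKLM}/\p\phi^N_\mu$ is symmetric in all six field indices.

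The $2n$-th derivatives of $C$ are constants, and they are symmetric in all field
indices. They are therefore symmetric in their Lorentz indices too, and must be a
multiple of the symmetrized product of metrics. Let $C_j$ be the component with $j$
indices $\bar A$. We conclude that, for a single constant $\kappa$,
\begin{equation}
C_j=\kappa\times\big[\text{the part of }(a+2b+c)^n\text{ of degrees }
(p-5+j,\;q-j)\text{ in }(u,\bar u)\big]\,.
\label{Cj}
\end{equation}

In (\ref{ward}) the Hessian of $\bar A$ can have rank two, and that of $A$ is
arbitrary. The mixed determinants with zero, one and two Hessians of $\bar A$ are
then nonzero and have different degrees. So $C_0=C_1=C_2=0$ at $c=0$. On the other
hand, the bracket in (\ref{Cj}) is nonzero at $c=0$ whenever $p-5+j\ge q-j\ge0$.
This holds for $j=\min(q,2)$. Hence $\kappa=0$, which excludes $G_5=X^{n+2}$.

\paragraph{Three scalars.} Let $p+q=3$. The flat vertex would have degree six in two
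independent momenta, so it vanishes. The vertex with one graviton
$\delta g_{\mu\nu}$ has degree six and $r=3$. It is thus a quadratic form in
$N^\mu=\varepsilon^{\mu\nu\rho\lambda}k_{1\nu}k_{2\rho}k_{3\lambda}$. Of the two
Lorentz invariants $\delta g_{\mu\nu}N^\mu N^\nu$ and $\delta g^\mu{}_\mu N^2$, only
the first is gauge invariant. Its coefficient $C_{IJK}$ is constant and totally
symmetric.

To first order in the curvature, $\cE_I$ is then $C_{IJK}$ times the double dual of
the Riemann tensor contracted with the Hessians of $\phi^J$ and $\phi^K$. On
(\ref{bps}), with subscripts denoting derivatives with respect to $\tilde s_1$ and
$\tilde s_2$, this is
\begin{equation}
\cE_A\propto\varepsilon\,\big[C_0\,(A_{11}A_{22}-A_{12}^2)
+C_1\,A_{11}\bar A_{22}\big]+O(\varepsilon^2)\,.
\end{equation}
So $C_0=C_1=0$. These are the two cases with $p>q$, and $G_5=X$ is excluded as well.

\end{document}
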